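\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Damped Fourier series and finite additive bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n(2,k)$ be the greatest $n$ such that each of $0,1,\ldots,n-1$ is a sum
of two elements of some fixed set of $k$ nonnegative integers. We prove that
$n(2,k)<0.44\,k^2$ for all large $k$. The best previous constant, due to Yu,
is $0.45851$. For bases contained in $[0,n/2]$ we lower Yu's constant
$0.41983$ to $0.4108$.
\end{abstract}

\maketitle

\section{Rohrbach's problem for finite bases}

For a finite set $A$ of nonnegative integers, write $2A=\{a+a':a,a'\in A\}$.
We call $A$ a \emph{basis of order 2 for $n$} if
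$\{0,1,\ldots,n-1\}\subseteq 2A$. Let $n(2,k)$ be the greatest $n$ that has
such a basis with at most $k$ elements. Counting unordered pairs gives
$n(2,k)\le k(k+1)/2$, and a union of two arithmetic progressions gives
$n(2,k)\ge k^2/4+O(k)$. The problem, which goes back to
Rohrbach~\cite{Rohrbach}, is to find the right coefficient of $k^2$.

Mrose~\cite{Mrose} raised the constant in the lower bound to $2/7$, and
Kohonen~\cite{Kohonen} raised it to $85/294$. For more recent constructions
see Jia and Shen~\cite{JiaShen}, who build on work of Davis and show that the
counting bound is asymptotically sharp in cyclic groups. Our subject is upper
bounds for
\[
\sigma=\limsup_{k\to\infty}\frac{n(2,k)}{k^2}.
\]
Rohrbach proved $\sigma\le0.4992$. Moser~\cite{Moser} brought Fourier series
to the problem and reached $0.4903$. Moser, Pounder, and Riddell~\cite{MPR}
obtained $0.4847$, and Klotz~\cite{Klotz} obtained $0.4802$. With a test
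function of two variables, G\"unt\"urk and Nathanson~\cite{GN} proved
\[
\sigma\le 0.4789.
\]
This was improved to $0.46972$ by Yu~\cite{Yu09} and to $0.46906$ by
Habsieger~\cite{Habsieger}. The best bound that we know in the literature is
again due to Yu~\cite{Yu15}:
\[
\sigma\le 0.45851.
\]
Here we evaluate the generating function of $A$ inside the unit circle and
prove that
\[
\sigma\le 0.44 .
\]

A basis for $n$ is \emph{restricted} if it lies in $[0,n/2]$. Define
$n^*(2,k)$ and $\sigma^*$ as above, using only restricted bases.
Yu~\cite[Theorem~1.2]{Yu09} proved that $\sigma^*\le0.41983$. (We quote this
constant and $0.45851$ in the form given in~\cite{KKR}.) By following a branch
of a square root along a path, we obtain
\[
\sigma^*\le 0.4108 .
\]

We do not determine $\sigma$ or $\sigma^*$. Both proofs go through an extremal
problem for measures, in which the natural candidate for the sharp constant is
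$\pi/8=0.3926\ldots$. In Section~\ref{sec:pi} we show that this candidate is
correct for measures with nonincreasing density, but false for general
measures.

\section{Moser's identity and the Laplace transform}

Moser's starting point is that the square of the generating function of a
basis is a geometric series plus a small nonnegative remainder. We use this
fact in a limiting form, as Bernshteyn and Tait~\cite{BT} do for difference
bases. Throughout, $\lambda$ is Lebesgue measure on $[0,1]$, and
$\mu*\mu\ge p\lambda$ means that $\mu*\mu-p\lambda$ is a nonnegative measure.

\begin{lemma}\label{lem:limit}
Let $c>0$ and $0<\beta\le1$. Suppose that for infinitely many $n$ there is a
basis $A\subseteq[0,\beta n]$ of order 2 for $n$ with $n\ge c|A|^2$. Then some
probability measure $\mu$ on $[0,\beta]$ satisfies $\mu*\mu\ge2c\lambda$.
\end{lemma}

\begin{proof}
Put $k=|A|$, and let $\mu_n$ give mass $1/k$ to each point $a/n$ with
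$a\in A$. All but at most $k$ of the integers $0,\ldots,n-1$ have at least two
ordered representations as $a+a'$. Hence, for every continuous $\varphi\ge0$
on $[0,2]$,
\[
\iint\varphi(x+y)\,d\mu_n(x)\,d\mu_n(y)
\ge\frac{2c}{n}\sum_{j=0}^{n-1}\varphi\Bigl(\frac jn\Bigr)
-\frac{\max\varphi}{k}.
\]
Since $k\ge\sqrt n$, any weak limit point $\mu$ of the measures $\mu_n$ has
the required property.
\end{proof}

Let $\mu$ be a probability measure on $[0,1]$ with $\mu*\mu\ge p\lambda$,
where $0<p<1$. Then
\[
\mu*\mu=p\lambda+(1-p)\nu
\]
for a probability measure $\nu$ on $[0,2]$. For complex $s$ and $0\le t\le2$,
define
\[
F(s)=\int e^{-sx}\,d\mu(x),\qquad
G_t(s)=p\,\frac{1-e^{-s}}{s}+(1-p)e^{-st}.
\]
Moser's identity becomes
\begin{equation}\label{eq:moser}
F(s)^2=\int G_t(s)\,d\nu(t).
\end{equation}
We need bounds for $F$ itself that are linear in $\nu$. For complex $c\ne0$
and real $\gamma>0$, let
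\[
B(c,\gamma;w)=\frac{|c|\gamma}{2}+\frac{|c^2w|+\re(c^2w)}{4|c|\gamma}.
\]

\begin{lemma}\label{lem:convex}
We have
\begin{equation}\label{eq:lower}
F(1)\ge\int\sqrt{G_t(1)}\,d\nu(t)
\end{equation}
and, for every complex $s$,
\begin{equation}\label{eq:upper}
|\re(cF(s))|\le\int B\bigl(c,\gamma;G_t(s)\bigr)\,d\nu(t).
\end{equation}
\end{lemma}

\begin{proof}
Since $F(1)>0$, inequality \eqref{eq:lower} follows from \eqref{eq:moser} and
the concavity of the square root. Next, put $X=\re(cF(s))$. Then
$2X^2=|c^2F(s)^2|+\re(c^2F(s)^2)$, and so
\[
|X|\le\frac{|c|\gamma}{2}+\frac{X^2}{2|c|\gamma}=B\bigl(c,\gamma;F(s)^2\bigr).
\]
The function $B$ is convex in $w$, so \eqref{eq:moser} and Jensen's inequality
give \eqref{eq:upper}.
\end{proof}

In \cite{Moser} and \cite{GN} the identity is used at roots of unity. These
correspond to $s=2\pi ir$ with $r$ a nonzero integer, and there one has
$|F(s)|^2\le1-p$. We shall use points with $\re s>0$, and \eqref{eq:upper}
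allows us to retain the phase of $G_t(s)$.

\section{Damped Fourier series}

We first explain the choice of test function. This paragraph is only
motivation. The function $\sqrt{p/(\pi x)}$ on $(0,\infty)$ has convolution
square identically equal to $p$, and its mass on $[0,1]$ is $2\sqrt{p/\pi}$.
If $\nu$ lives on $(1,2]$, then this function should be the density of $\mu$,
which forces $p=\pi/4$. To first order, any mass of $\nu$ in $[0,1]$ only makes
$\mu$ heavier. We therefore try to recover the mass of $\mu$ from
\eqref{eq:moser}, by expanding a smoothed indicator function of $[0,1]$ in
exponentials. On the line $\re s=1$, the part of $\nu$ in $(1,2]$ is damped by
a factor of at least $e$. A Fourier series wraps the right tail of the smoothed
indicator around to $x=0$. We make this tail a single complex exponential, so
that \eqref{eq:moser} controls it as well.

Put
\[
s_r=1-2\pi ir\quad(r\in\Z),\qquad s_*=28-14i,
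\]
and define
\begin{equation}\label{eq:Psi}
\Psi(s)=\frac{98000\,(1-e^{-s/10})^2}{s^3(s^2-56s+980)},
\end{equation}
\begin{equation}\label{eq:c}
c_r=2\Psi(s_r)\quad(r\ge1),\qquad
c_*=\frac{100\,(1-2i)(1-e^{-s_*/10})^2}{s_*^2\,(1-e^{1-s_*})}.
\end{equation}
Note that $c_r=O(r^{-5})$.

\begin{lemma}\label{lem:test}
For every $x\ge0$,
\[
\Psi(1)e^{-x}+\sum_{r=1}^\infty\re(c_re^{-s_rx})-\re(c_*e^{-s_*x})
\le\frac1{e-1}.
\]
\end{lemma}

\begin{proof}
Let $g(v)=1$ for $v\le0$, and let
\[
g(v)=e^{-28v}(\cos14v+2\sin14v)=\re\bigl((1-2i)e^{-s_*v}\bigr)
\qquad\text{for }v\ge0.
\]
The function $g$ is continuous. Also $|g|\le1$, because
$|\cos14v+2\sin14v|\le1+28v\le e^{28v}$ for $v\ge0$. Define
\[
\psi(v)=100\int_0^{1/10}\!\!\int_0^{1/10}g(v+u_1+u_2)\,du_1\,du_2 .
\]
Then $|\psi|\le1$, and
\begin{equation}\label{eq:tail}
\psi(v)=\re\bigl(c_*(1-e^{1-s_*})e^{-s_*v}\bigr)\qquad\text{for }v\ge0.
\end{equation}
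For $0<\re s<28$ we have
\[
\int_{-\infty}^\infty g(v)e^{sv}\,dv=\frac1s+\frac{56-s}{(28-s)^2+196}
=\frac{980}{s(s^2-56s+980)}.
\]
Each of the two averages multiplies this transform by $10(1-e^{-s/10})/s$, and
so $\int\psi(v)e^{sv}\,dv=\Psi(s)$. The continuous periodic function
$\sum_{j\in\Z}e^{x+j}\psi(x+j)$ therefore has Fourier coefficients
$\Psi(s_r)$. These are absolutely summable, and $\Psi(s_{-r})$ is the conjugate
of $\Psi(s_r)$. After multiplying by $e^{-x}$ we obtain
\[
\sum_{j\in\Z}e^j\psi(x+j)=\Psi(1)e^{-x}+\sum_{r=1}^\infty\re(c_re^{-s_rx}).
\]
On the left, the terms with $j<0$ contribute at most
$\sum_{j<0}e^j=1/(e-1)$. By \eqref{eq:tail}, the terms with $j\ge0$ contribute
exactly $\re(c_*e^{-s_*x})$.
\end{proof}

For the rest of this section, $p=0.88$. Let $I=\{1,2,\ldots,7,*\}$, and put
\[
(\gamma_1,\ldots,\gamma_7)=(0.25,\,0.25,\,0.19,\,0.18,\,0.17,\,0.18,\,0.13),
\qquad\gamma_*=0.21 .
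\]
Define
\begin{equation}\label{eq:Phi}
\Phi(t)=\Psi(1)\sqrt{G_t(1)}-\frac1{e-1}
-\sum_{r\in I}B\bigl(c_r,\gamma_r;G_t(s_r)\bigr)-\frac{2+4e^{-t}}{10^4}.
\end{equation}
This is an explicit elementary function of one variable. It does not depend on
$\mu$.

\begin{lemma}\label{lem:num}
\textup{(a)} $\sum_{r\ge8}|c_r|<0.00142$.

\textup{(b)} $\Phi(t)>0$ for $0\le t\le2$.
\end{lemma}

We postpone these two computations to the Appendix and deduce our main result.

\begin{theorem}\label{thm:main}
No probability measure $\mu$ on $[0,1]$ satisfies $\mu*\mu\ge0.88\,\lambda$.
Consequently $n(2,k)<0.44\,k^2$ for all sufficiently large $k$, and
\[
\limsup_{k\to\infty}\frac{n(2,k)}{k^2}\le0.44 .
\]
\end{theorem}

\begin{proof}
Suppose that such a measure exists. Integrating Lemma~\ref{lem:test} against
$\mu$ gives
\begin{equation}\label{eq:integrated}
\Psi(1)F(1)-\frac1{e-1}-\sum_{r\in I}|\re(c_rF(s_r))|
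-\sum_{r\ge8}|c_r|\,|F(s_r)|\le0 .
\end{equation}
Put $E=\int e^{-t}\,d\nu(t)$. For $r\ge8$, identity \eqref{eq:moser} gives
\[
|F(s_r)|^2\le\frac{0.88(1-e^{-1})}{16\pi}+0.12E\le0.0111+0.12E,
\]
and so
\[
|F(s_r)|\le0.11+\frac{|F(s_r)|^2}{0.44}\le0.136+0.273E .
\]
By Lemma~\ref{lem:num}(a), the last sum in \eqref{eq:integrated} is at most
$(2+4E)/10^4$. Since $\Psi(1)>0$, we may apply Lemma~\ref{lem:convex} to the
remaining terms. The result is
\[
\int\Phi(t)\,d\nu(t)\le0,
\]
which contradicts Lemma~\ref{lem:num}(b).

A basis for $n$ remains a basis for $n$ when its elements larger than $n-1$ are
deleted. The assertion about $n(2,k)$ now follows from Lemma~\ref{lem:limit}
with $c=0.44$ and $\beta=1$.
\end{proof}

\section{Restricted bases}

For a restricted basis, the argument can be run from both ends of the interval,
and almost no computation is needed. Let $y=4.4934\ldots$ be the solution of
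$\tan y=y$ in $(\pi,3\pi/2)$, and let
\[
\theta=-\cos y=-\frac{\sin y}{y}=0.21723\ldots .
\]
This is the constant in Leech's refinement~\cite{Leech} of the
R\'edei--R\'enyi bound for difference bases.

\begin{theorem}\label{thm:restricted}
\[
\limsup_{k\to\infty}\frac{n^*(2,k)}{k^2}\le\frac1{2(1+\theta)}<0.4108 .
\]
\end{theorem}

\begin{proof}
If not, Lemma~\ref{lem:limit} gives a probability measure $\mu$ on $[0,1/2]$
with $\mu*\mu=p(\lambda+\eta)$, where $\eta$ is a nonnegative measure on
$[0,1]$ of mass $\varepsilon=1/p-1<\theta$. Put
\[
G(s)=\frac{F(s)^2}{p}=\frac{1-e^{-s}}s+\int e^{-st}\,d\eta(t).
\]
We claim that $G$ takes no value in $(-\infty,0]$ on the polygonal path from
$4$ to $4-2iy$ to $-2iy$. Certainly $G(4)>0$.

On the vertical segment, write $s=4-i\omega$ with $0<\omega\le2y<9$. Then
\[
\im G(s)=\int e^{-4t}\sin\omega t\;d(\lambda+\eta)(t).
\]
This is positive if $\omega\le\pi$. If $\pi<\omega<9$, then the integrand is
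nonnegative for $t\le\pi/9$, and
\[
\im G(s)\ge\frac{\omega}{16+\omega^2}-\frac{e^{-4}}4-\theta e^{-4\pi/9}
>0.092-0.005-0.054>0 .
\]

On the horizontal segment, write $s=2(x-iy)$ with $0\le x\le2$. Then
\[
e^{s/2}G(s)=\frac{\sinh(x-iy)}{x-iy}+\int e^{(x-iy)(1-2t)}\,d\eta(t).
\]
By the definition of $y$ and $\theta$,
\[
\re\frac{\sinh(x-iy)}{x-iy}=-\theta\,\frac{x\sinh x+y^2\cosh x}{x^2+y^2}
\le-\theta\Bigl(1+\frac{x^2y^2}{2(x^2+y^2)}\Bigr)
\le-\theta\Bigl(1+\frac{x^2}3\Bigr).
\]
Let $|u|\le1$. Since $y<3\pi/2$, the number $\cos yu$ is positive only if
$|yu|<\pi/2$, and then it is at most $e^{-y^2u^2/2}$. Hence
\[
e^{xu}\cos yu\le e^{x^2/(2y^2)}\le1+\frac{x^2}3 .
\]
It follows that
\begin{equation}\label{eq:negative}
\re\bigl(e^{s/2}G(s)\bigr)\le(\varepsilon-\theta)\Bigl(1+\frac{x^2}3\Bigr)<0 .
\end{equation}
Since $\re e^{s/2}=e^x\cos y<0$, this excludes $G(s)\in(-\infty,0]$. The claim
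is proved.

Thus $\re F$ does not vanish on the path. Since $F(4)>0$, we conclude that
$\re F(-2iy)>0$. Write
\[
\int e^{2iy(x-1/4)}\,d\mu(x)=U+iV
\]
with $U$ and $V$ real. Then $F(-2iy)=e^{iy/2}(U+iV)$, and so
\[
U\cos(y/2)-V\sin(y/2)>0 .
\]
The image of $\mu$ under $x\mapsto1/2-x$ satisfies the same hypotheses as
$\mu$, and has $-V$ in place of $V$. Therefore
\[
|U\cos(y/2)|>|V\sin(y/2)|.
\]
But $\cos y<0$ gives $|\cos(y/2)|<|\sin(y/2)|$, and \eqref{eq:negative} with
$x=0$ gives $|U|<|V|$. This is a contradiction.
\end{proof}

\section{The constant $\pi/8$}\label{sec:pi}

The probability density $1/(2\sqrt x)$ on $(0,1)$ satisfies
$\mu*\mu\ge(\pi/4)\lambda$, with equality on $[0,1]$. It is tempting to guess
that it is extremal, which would give $\sigma\le\pi/8$. Schinzel and
Schmidt~\cite{SS} proposed the same function as the extremizer when $\mu*\mu$
is bounded from above, and Matolcsi and Vinuesa~\cite{MV} disproved that
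conjecture. The guess fails in our problem too, but it is true for monotone
densities.

\begin{proposition}\label{prop:pi}
\textup{(a)} If a probability measure $\mu$ on $[0,1]$ has a nonincreasing
density and $\mu*\mu\ge p\lambda$, then $p\le\pi/4$.

\textup{(b)} There is a probability measure $\mu$ on $[0,1]$ such that
$\mu*\mu\ge p\lambda$ for some $p>\pi/4$.
\end{proposition}

\begin{proof}
(a) We may assume that $p>0$. Let $f$ be the density, and let
$g(x)=\sqrt{p/(\pi x)}$ for $x>0$. Then $(f+g)*(f-g)=f*f-p$ is nonnegative
almost everywhere on $(0,1]$. It is also continuous there, because $f$ is
integrable and is bounded outside every neighborhood of $0$. So it is
nonnegative at every point of $(0,1]$.

Suppose that the minimum of $D(x)=\int_0^x(f-g)$ on $[0,1]$ is negative, and is
attained at $t$. For $\ell>0$, the set $\{u\in(0,t):f(u)+g(u)>\ell\}$ is an
interval with endpoints $0$ and some $v(\ell)\le t$. By Fubini's theorem,
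\[
\bigl((f+g)*(f-g)\bigr)(t)=\int_0^\infty\bigl(D(t)-D(t-v(\ell))\bigr)\,d\ell .
\]
The integrand is never positive, and it equals $D(t)<0$ for $\ell<g(t)$. This
contradiction shows that $D(1)=1-2\sqrt{p/\pi}\ge0$.

(b) Let $h(x)=x^{-1/2}$, so that $h*h=\pi$ on $(0,\infty)$. The function
$h_0(x)=\max(h(x),h(1/2-x))$ on $(0,1/2)$ has integral $2$. Put $a=0.26$,
$b=0.255$, and $q(x)=h(x)\sqrt a/(a-x)$ for $0<x<a$. Then
\[
(h*q)(u)=\frac{\pi}{\sqrt{a-u}}\quad(0<u<a),\qquad
\int_0^{1/4}q=\log\frac{\sqrt a+1/2}{\sqrt a-1/2}>4 .
\]
For small $m>0$, define $f$ on $(0,1/2)$ by $f=h$ on $(0,1/4]$ and
\[
f(1/2-x)=\max\bigl(h(1/2-x),\,h(x)-mq(x)\bigr)\qquad(0<x<1/4).
\]
Let $\mu_0$ be $f(x)\,dx$ together with an atom of mass $\pi m$ at $1-a$. By
dominated convergence, $\mu_0$ has mass $2+m(\pi-\int_0^{1/4}q+o(1))$ as
$m\to0$. This is less than $2$ for small $m$. It therefore suffices to prove
that $\mu_0*\mu_0\ge\pi\lambda$, and then to normalize $\mu_0$.

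On $(0,1/2)$ the inequality follows from $f\ge h$. Now consider the point
$1-u$, where $0<u\le b$. We have $f(1/2-x)\ge h(x)-mq(x)\ge0$ for $0<x\le b$.
So the density of $\mu_0*\mu_0$ at $1-u$ is at least
\[
\pi-2m(h*q)(u)+2\pi m\,h(a-u)=\pi .
\]
Finally, let $b<u<1/2$. Since $h\ge1$ on $(0,1)$,
\[
(h_0*h_0)(1-u)=(h_0*h_0)(u)\ge\pi+\int_{1/4}^b(h_0-h).
\]
The last integral is positive and independent of $m$, and $f\ge(1-51m)h_0$.
Hence $(f*f)(1-u)\ge\pi$ for all these $u$ when $m$ is small.
\end{proof}

\section{Open problems}

Let $p_0$ be the supremum of the numbers $p$ for which some probability measure
on $[0,1]$ satisfies $\mu*\mu\ge p\lambda$. We have proved that
\[
\sigma\le\frac{p_0}2\qquad\text{and}\qquad\frac\pi8<\frac{p_0}2\le0.44 .
\]
The main problem left open is to evaluate $\sigma$ and $p_0$. Our proof uses
one test function for every remainder $\nu$, and Lemma~\ref{lem:convex} in
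effect replaces $\nu$ by a point mass. A test function adapted to $\nu$ may do
better.

For measures on $[0,1/2]$, the density $h_0/2$ attains $p=\pi/4$, while the
proof of Theorem~\ref{thm:restricted} gives $p\le1/(1+\theta)=0.8215\ldots$.
The example in Proposition~\ref{prop:pi}(b) is not supported on $[0,1/2]$. Is
$\pi/4$ the optimal value in the restricted problem?

\section*{Appendix}

This appendix proves Lemma~\ref{lem:num}.

\subsection*{The coefficients with $r\ge8$}
With $\omega=2\pi r$ we have $|s_r|\ge\omega$ and
\[
|s_r^2-56s_r+980|^2=\omega^4+1066\,\omega^2+925^2\ge\omega^4 .
\]
Hence $|c_r|\le196000(1+e^{-1/10})^2\omega^{-5}<73r^{-5}$, and
\[
\sum_{r\ge21}|c_r|<\frac{73}{4\cdot20^4}<0.00012 .
\]
For $r=8,9,\ldots,20$, formula \eqref{eq:Psi} shows that $10^6|c_r|$ is at most
\[
617,\ 101,\ 2,\ 40,\ 92,\ 119,\ 114,\ 90,\ 60,\ 32,\ 13,\ 3,\ 1,
\]
respectively. These numbers add up to $1284$, and part (a) follows.

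\subsection*{An explicit expression for $\Phi$}
For $r\in I$, put
\[
\kappa_r=\frac{|c_r|}{4\gamma_r},\qquad
\zeta_r=\frac{c_r^2}{|c_r|^2},\qquad
L_r=0.88\,\frac{1-e^{-s_r}}{s_r},
\]
so that $G_t(s_r)=L_r+0.12e^{-s_rt}$. Let
\[
v_r(t)=|G_t(s_r)|+\re\bigl(\zeta_rG_t(s_r)\bigr).
\]
Then \eqref{eq:Phi} reads
\begin{equation}\label{eq:explicit}
\Phi(t)=\Psi(1)\sqrt{L_0+0.12e^{-t}}-C-0.0004e^{-t}-\sum_{r\in I}\kappa_rv_r(t),
\end{equation}
where $L_0=0.88(1-e^{-1})$ and
$C=1/(e-1)+0.0002+\frac12\sum_{r\in I}|c_r|\gamma_r$. To seven decimal places,
\[
\Psi(1)=0.9594377,\qquad L_0=0.5562661,\qquad C=0.6664137 .
\]
The other constants are given, rounded, in Table~\ref{tab:const}.

\begin{table}[ht]
\caption{The constants in \eqref{eq:explicit}.}\label{tab:const}
\[
\begin{array}{c|c|r|c}
r&\kappa_r&\multicolumn{1}{c|}{\zeta_r}&L_r\\ \hline
1&0.284646&-0.98236-0.18699i&0.013742+0.086345i\\
2&0.120323&-0.65022-0.75974i&0.003500+0.043988i\\
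3&0.078170&-0.09472-0.99550i&0.001561+0.029428i\\
4&0.040445&0.53644-0.84394i&0.000879+0.022098i\\
5&0.019839&0.96537-0.26088i&0.000563+0.017689i\\
6&0.007952&0.85021+0.52644i&0.000391+0.014745i\\
7&0.004079&0.14233+0.98982i&0.000287+0.012641i\\
{*}&0.267021&0.82442-0.56598i&0.025143+0.012571i
\end{array}
\]
\end{table}

\subsection*{Reduction to finitely many values}

\begin{lemma}\label{lem:interp}
Let $0\le a<b\le2$. If $\Phi(a)>0$, $\Phi(b)>0$, and
\[
\sqrt{\Phi(a)}+\sqrt{\Phi(b)}>(b-a)\sqrt{15e^{-a}+31.5\,e^{-28a}},
\]
then $\Phi>0$ on $[a,b]$.
\end{lemma}

\begin{proof}
We have $v_r(t)=\max_{|\xi|=1}\re\bigl((\xi+\zeta_r)G_t(s_r)\bigr)$. On
$[a,b]$, each function under the maximum has second derivative at least $-K_r$,
where
\[
K_r=0.24\,|s_r|^2e^{-a\re s_r}.
\]
A maximum of convex functions is convex, and so $v_r(t)+K_rt^2/2$ is convex on
$[a,b]$. From Table~\ref{tab:const},
\[
\sum_{r=1}^7\kappa_r|s_r|^2<123,\qquad 0.24\,\kappa_*|s_*|^2<63 .
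\]
The first term of \eqref{eq:explicit} has second derivative at most
$0.06\,\Psi(1)e^{-a}/\sqrt{L_0}$, which is less than $0.08e^{-a}$. The term
$-0.0004e^{-t}$ is concave. Since $0.24\cdot123+0.08<30$, the function
$\Phi(t)-Kt^2$ is concave on $[a,b]$ for $K=15e^{-a}+31.5e^{-28a}$. Thus, for
$0<u<1$,
\[
\frac{\Phi(a+u(b-a))}{u(1-u)}\ge\frac{\Phi(a)}u+\frac{\Phi(b)}{1-u}-K(b-a)^2 .
\]
By the Cauchy--Schwarz inequality, the right side is at least
\[
\bigl(\sqrt{\Phi(a)}+\sqrt{\Phi(b)}\bigr)^2-K(b-a)^2>0 .\qedhere
\]
\end{proof}

\subsection*{Numerical values}
Table~\ref{tab:values} lists $72$ pairs $(j,m)$ such that
\[
\Phi(j/100)\ge10^{-5}m .
\]
Each entry comes from evaluating \eqref{eq:explicit} and rounding downward. As
examples, here are the values of $v_r(t)$ at four of the points where $\Phi$ is
close to a local minimum, with the resulting values of $\Phi$.
\[
\begin{array}{c|cccc}
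t&0&0.30&1.16&1.30\\ \hline
v_1&0.04396&0.21688&0.11166&0.13589\\
v_2&0.08422&0.10713&0.14644&0.06751\\
v_3&0.14285&0.04726&0.08682&0.03733\\
v_4&0.20638&0.21556&0.00590&0.10511\\
v_5&0.24286&0.00943&0.02886&0.01027\\
v_6&0.21589&0.13559&0.06569&0.03697\\
v_7&0.12556&0.04313&0.01329&0.01387\\
v_*&0.27246&0.05591&0.05595&0.05595\\ \hline
\Phi&0.00022&0.00052&0.00032&0.00032
\end{array}
\]

\begin{table}[ht]
\caption{Lower bounds $m$ for $10^5\,\Phi(j/100)$.}\label{tab:values}
\small
\setlength{\arraycolsep}{3.5pt}
\[
\begin{array}{c|rrrrrrrrrrrr}
\hline
j&0&1&3&6&10&14&17&20&22&24&26&27\\
m&21&520&1060&1200&920&610&450&320&235&165&107&84\\ \hline
j&28&29&30&31&32&33&34&35&36&37&38&39\\
m&67&56&51&51&55&61&69&75&79&80&78&75\\ \hline
j&40&41&42&44&46&49&53&55&60&62&70&80\\
m&75&80&91&131&190&330&690&940&1500&1700&2500&3200\\ \hline
j&90&100&108&110&112&114&115&116&117&118&119&120\\
m&5200&2300&370&185&85&39&32&31&35&41&46&47\\ \hline
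j&121&123&125&127&128&129&130&131&133&135&138&140\\
m&51&80&110&60&42&33&31&37&69&111&109&84\\ \hline
j&142&144&146&148&150&154&160&168&176&185&190&200\\
m&80&87&69&69&104&280&500&640&740&1400&1800&570\\ \hline
\end{array}
\]
\end{table}

Any two consecutive pairs $(j,m)$ and $(j',m')$ in Table~\ref{tab:values}
satisfy
\[
\sqrt m+\sqrt{m'}>(j'-j)\sqrt{150\,e^{-j/100}+315\,e^{-28j/100}} .
\]
The ratio of the two sides is smallest for $(j,j')=(42,44)$, where the left
side exceeds $20.9$ and the right side is less than $19.9$. This inequality
implies the hypothesis of Lemma~\ref{lem:interp} for $a=j/100$ and $b=j'/100$.
These intervals cover $[0,2]$, and so part (b) of Lemma~\ref{lem:num} is
proved.\qed

\end{document}
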